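\documentclass{amsart}
\usepackage{amssymb,enumerate}
\usepackage[headings]{fullpage}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{questions}[theorem]{Questions}
\theoremstyle{remark}
\newtheorem{notationassumptions}[theorem]{\bf Notation and Assumptions}

\newcommand{\F}{{\mathbb F}}
\newcommand{\Fbar}{\overline{\mathbb F}_p}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Gm}{{\mathbb G}_m}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\calS}{{\mathcal S}}
\newcommand{\calP}{{\mathcal P}}
\newcommand{\bK}{{\mathbf K}}
\newcommand{\bL}{{\mathbf L}}
\newcommand{\bM}{{\mathbf M}}
\newcommand{\bN}{{\mathbf N}}
\newcommand{\pp}{{\mathfrak p}}
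\newcommand{\DD}{{\mathfrak D}}
\newcommand{\perf}{{\mathrm{perf}}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Aut}{Aut}

\title[Undecidability from a condition at infinity]{Undecidability of rings of integral functions from a local condition at infinity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\bK$ be an algebraic extension of $\F_p(t)$ and let $\OO_\bK$ be the integral closure of $\F_p[t]$ in $\bK$. We prove that if $\bK$ is normal over $\F_p(t)$, then either its completion at infinity is algebraically closed, or $\F_p[t]$ is first-order definable in $\OO_\bK$ and $\OO_\bK$ is undecidable. The first alternative cannot be dropped. More generally, the second one holds as soon as $\bK$ has a proper finite separable extension in which no infinite prime splits. Shlapentokh and Springer reached the same conclusion for fields that are $q$-bounded at every prime and have infinitely many constants. We assume nothing about the finite primes or the constants. The main tool is the Poincar\'e biextension of a supersingular elliptic curve, twisted by an anisotropic torus. By a separate argument, we show that Hilbert's Tenth Problem is undecidable over the function field analogue of the ring of all totally real algebraic integers.
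\end{abstract}
\maketitle

\section{Introduction}
Let $\bK$ be an algebraic extension of $\F_p(t)$, of finite or infinite degree, and let $\OO_\bK$ be the integral closure of $\F_p[t]$ in $\bK$. The first-order theory of $\OO_\bK$ is undecidable when the degree is finite \cite{Rum80}, and decidable when $\bK$ is algebraically closed \cite{vdDM90}. Shlapentokh and Springer \cite{SS} ask what happens in between.

\begin{questions}
We work in the language of rings, and definitions may use parameters.
\begin{enumerate}
\item For which $\bK$ is the theory of $\OO_\bK$ decidable?
\item For which $\bK$ is $\F_p[t]$ definable in $\OO_\bK$?
\item When can the definition be made existential?
\end{enumerate}
\end{questions}

The known decidable examples rest on the local-global principle of Rumely and Moret-Bailly \cite{Rum86,MB89}, which needs an infinite prime at which no condition is imposed. We show that, for normal extensions, \emph{any} restriction on the completion at infinity forces undecidability. The general form of our hypothesis is the following.

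\begin{definition}\label{def:aniso}
Let $\calS$ be a finite nonempty set of primes of a global function field $F$, and let $\bK/F$ be algebraic. A finite separable extension $\bL/\bK$ is \emph{$\calS$-nonsplit} if $\bL\ne\bK$ and every prime of $\bK$ above $\calS$ has exactly one extension to $\bL$. The field $\bK$ is \emph{$\calS$-anisotropic} if some finite extension of $\bK$ has an $\calS$-nonsplit extension.
\end{definition}

Write $\OO_{\bK,\calS}$ for the integral closure in $\bK$ of the ring of $\calS$-integers of $F$.

\begin{theorem}[Theorem~\ref{thm:main}]\label{thm:A}
If $\bK$ is $\calS$-anisotropic, then $\F_p[w]$ is first-order definable in $\OO_{\bK,\calS}$ for every non-constant $w\in\OO_{\bK,\calS}$, and the theory of $\OO_{\bK,\calS}$ is undecidable.
\end{theorem}

Let $\C_\infty$ be the completion of an algebraic closure of $\F_p((1/t))$.

\begin{theorem}[Corollaries~\ref{cor:normal} and \ref{cor:groups}]\label{thm:B}
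Let $\bK$ be a normal extension of $\F_p(t)$ that is not dense in $\C_\infty$, or any subextension of such a field. Then $\F_p[t]$ is definable in $\OO_\bK$, and $\OO_\bK$ is undecidable. This applies to every Galois extension that is tamely ramified at infinity. It also applies to every Galois extension whose group is pronilpotent, or solvable of finite derived length, or of order not divisible by $\ell^\infty$ for some prime $\ell$.
\end{theorem}

The algebraic closure of $\F_p(t)$ shows that no weaker condition on the completion at infinity would suffice. For one natural ring we also answer the third question.

\begin{theorem}[Theorem~\ref{thm:H10}]\label{thm:C}
Let $\bK_\infty$ be the maximal separable extension of $\F_p(t)$ in which the infinite prime splits completely. Then $\F_p[t]$ is diophantine over $\OO_{\bK_\infty}$, and Hilbert's Tenth Problem over $\OO_{\bK_\infty}$, with coefficients in $\F_p[t]$, is undecidable.
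\end{theorem}

The definitions behind Theorems~\ref{thm:A} and \ref{thm:B} are not existential. They give undecidability of the field $\bK$ only when a ring of integral functions is known to be definable in it, as in Corollary~\ref{cor:qbounded}. They also say nothing about the maximal prosolvable extension of $\F_p(t)$, which is dense in $\C_\infty$.

Section~\ref{sec:history} reviews earlier work. Section~\ref{sec:logic} shows that certain statements about primes are first-order. Section~\ref{sec:lifts} introduces lifts to the biextension, and Section~\ref{sec:global} uses them to test whether a point is defined over a given global field. Anisotropic fields are studied in Section~\ref{sec:aniso}. We define the powers of Frobenius in Section~\ref{sec:frob} and a global subfield in Section~\ref{sec:subfield}. Theorems~\ref{thm:A} and \ref{thm:B} are deduced in Section~\ref{sec:undec}. Section~\ref{sec:H10}, which is independent of the others, proves Theorem~\ref{thm:C}.

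\subsection{Primes and points}
All function fields below lie in a fixed algebraic closure $\Omega$ of $\F_p(t)$. A prime is an equivalence class of non-trivial valuations. The residue field of a prime $v$ of $\Omega$ is identified with the field of constants $\Fbar$, and $f(v)$ denotes the value of $f$ at $v$.

If $V$ is a variety over $\F_p$, a point $s\in V(\Omega)$ is \emph{integral} at $v$ if it comes from a point over the valuation ring of $v$. It then has a value $s(v)\in V(\Fbar)$. For a global function field $M$, let $C_M$ be the smooth projective curve over $\Fbar$ with function field $M\Fbar$. A point of $V(M)$ that is integral at every prime gives a morphism $C_M\to V_{\Fbar}$.

\subsection{The role of anisotropy and the biextension}
If $\bL/\bK$ is $\calS$-nonsplit, then an element of norm one is a unit at every prime above $\calS$. Thus an equation can control these primes, although the language of $\OO_{\bK,\calS}$ does not mention them. We apply this to trivializations of the Poincar\'e bundle of a constant elliptic curve $E$ along a pair of points $(R,Q)$. Such a trivialization is unique up to a constant. At a prime where $R$ reduces to zero it has a value in $\Fbar^\times$, and this value is multiplicative in both $R$ and $Q$.

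Multiplying $R$ by $q^d-1$ raises all these values to the power $q^d-1$. A formula can therefore ask whether the values lie in $\F_{q^d}$, even if every residue field of $\bK$ is algebraically closed. An auxiliary function argument shows that a point which passes the test for all $d$ is, up to sign and inseparability, defined over the base field.

\begin{notationassumptions}
The following conventions hold until Section~\ref{sec:H10}.
\begin{itemize}
\item $F$ is a global function field of characteristic $p$, $\calS$ is a finite nonempty set of its primes, and $\pp_0\notin\calS$ is one further prime.
\item Boldface letters denote algebraic extensions of $F$. Their primes above $\calS$ are \emph{infinite}, and the others are \emph{finite}. We abbreviate $\OO_{\bM,\calS}$ to $\OO_\bM$. When $F$ is enlarged, $\calS$ is replaced by the set of primes above it.
\item $M^\perf$ is the perfect closure of $M$.
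\item $E/\F_p$ is an elliptic curve with Frobenius trace $0$, which exists for every $p$ by \cite{Wat69}. We fix a Weierstrass equation and write $x(R)$ for the abscissa of $R$. A point of $E(\Omega)$ is torsion if and only if it is constant.
\item $q=p^e$ with $4\mid e$, and $r=p^{e/2}$. The $p$-power Frobenius of $E$ has square $-p$, so the $q$-power Frobenius is multiplication by $r$. Hence the coordinates of $r^dR$ are the $q^d$-th powers of those of $R$, and $E(\F_{q^d})=E[r^d-1]$.
\item $N_d^{+}=(r^d-1)(q^d-1)$ and $N_d^{-}=(r^d-1)(q^d+1)$.
\item Since $q$ is taken, we write \emph{$\ell$-bounded} for the notion called $q$-bounded in \cite{SS}.
\end{itemize}
\end{notationassumptions}

\section{A brief history of the problem}\label{sec:history}
J.~Robinson proved that the ring of all totally real algebraic integers is undecidable \cite{Rob62}. Rumely showed that polynomial rings are definable in every global function field \cite{Rum80}. Hilbert's Tenth Problem was settled negatively for $\F_p[t]$ by Denef \cite{Den79}, for rational function fields over finite fields of odd characteristic by Pheidas \cite{Phe91}, and for rings of $\calS$-integers by Shlapentokh \cite{Shl92}. The last paper also treats infinite extensions in which there are only finitely many infinite primes. In the opposite direction, van den Dries and Macintyre proved that the integral closure of $\F_p[t]$ in $\Omega$ is decidable \cite{vdDM90}.

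Over $\Q$, the fact that a CM field has essentially no more units than its real subfield has been used since \cite{Den80}. Unit groups are central to the work of Mazur, Rubin and Shlapentokh \cite{MRS24} and of Springer \cite{Spr26}, and the ring of integers of every abelian extension of $\Q$ is now known to be undecidable \cite{MRS26}. A nonsplit extension is the function field counterpart of a CM extension. However, the congruence $(\varepsilon^n-1)/(\varepsilon-1)\equiv n \bmod (\varepsilon-1)$, on which unit arguments usually rely, sees only $n \bmod p$ in characteristic $p$.

Several ingredients of our proof come from elsewhere. Canonical splittings of biextensions are due to Mazur and Tate \cite{MT83}. Edixhoven and Lido \cite{EL23} lift points to the Poincar\'e torsor and exploit the finiteness of a unit group. Over finite fields, the values of our lifts are close relatives of the pairing of Frey and R\"uck \cite{FR94}. The formula in Section~\ref{sec:frob} is modelled on the support problem \cite{CRS97}, and Lemma~\ref{le:pheidas} is a variant of Pheidas's method of recognizing $p^a$-th powers.

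\subsection{The results of Shlapentokh and Springer}
The closest earlier work is \cite{SS}, together with the overlapping paper of Martinez-Ranero, Salcedo and Utreras \cite{MRSU}. Both use norm equations to define rings of integral functions in $\ell$-bounded fields, where $\ell\neq p$. These are the fields in which the local degree at each prime is divisible by only a finite power of $\ell$.

\begin{theorem}[{\cite[Corollaries 9.2 and 9.3]{SS}}]
If $\bK/\F_p(t)$ is $\ell$-bounded and has an infinite constant field, then $\F_p[t]$ is definable in $\OO_\bK$, and both $\OO_\bK$ and $\bK$ are undecidable.
\end{theorem}

For a finite constant field, the undecidability results of \cite{SS} require a prime with finitely many factors in $\bK$. Theorem~\ref{thm:A} covers every field that is uniformly $\ell$-bounded at infinity alone, and Corollary~\ref{cor:qbounded} removes the assumption on the constants from the statement about $\bK$.

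\section{Definability and finite primes}\label{sec:logic}
Fix $\bK$. From now on \emph{definable} means first-order definable with parameters in $\OO_\bK$, or in a structure interpreted in it. The field $\bK$ is interpreted by fractions. Its extensions $\bM$ of bounded degree are uniformly interpreted by structure constants. So are the rings $\OO_\bM$, because an element is integral exactly when its characteristic polynomial has coefficients in $\OO_\bK$. We may thus quantify over such extensions, and over the points of a fixed variety in them.

\begin{lemma}\label{le:primes}
Let $\varphi(\bar y)$ be a quantifier-free formula in the language of valued fields. The statement ``$(\bM,v)\models\varphi(\bar y)$ for some finite prime $v$'' is definable, uniformly in $\bM$ of bounded degree and $\bar y\in\bM$. The same holds with ``every'' in place of ``some''.
\end{lemma}
\begin{proof}
It suffices to treat a conjunction of conditions $v(a_i)>0$ and $v(b_j)\ge0$. The valuation rings of the finite primes are the localizations of $\OO_\bM$ at its maximal ideals. A suitable $v$ exists if and only if there is $z\in\OO_\bM$ such that all $za_i$ and $zb_j$ lie in $\OO_\bM$, and $1-z$ and the $za_i$ generate a proper ideal. Indeed, given $z$, take a maximal ideal containing this ideal. Given $v$, clear the denominators with a $v$-unit $z$, and multiply it by an element of $\OO_\bM$ to get $z\equiv1$ at $v$.
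\end{proof}

Integrality of a point of a fixed variety at $v$ is a condition of this kind, as one sees from a finite affine cover. So is membership of its value in a fixed subvariety.

\begin{lemma}\label{le:nonsplit}
A proper finite separable extension $\bN/\bM$ is $\calS$-nonsplit if and only if $1$ is the only unit of $\OO_\bN$ that has norm $1$ and is congruent to $1$ at all primes above $\pp_0$. In particular, being $\calS$-nonsplit is definable for extensions of bounded degree over $\bK$.
\end{lemma}
\begin{proof}
In a nonsplit extension, a unit of norm $1$ has no zeros or poles, so it is a constant. The congruence makes it $1$.

Conversely, suppose an infinite prime splits. Then $\bN/\bM$ descends to an extension $N/M$ of global fields, of the same degree $n$, with two infinite primes $v\ne v'$ above one prime of $M$. As the class number is finite, some $\alpha\in N$ has its only zero at $v$ and its only pole at $v'$. Then $\alpha^n/{\bf N}_{N/M}(\alpha)$ is a non-constant unit of norm $1$, and one of its powers satisfies the congruences.

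Finally, the primes above $\pp_0$ are the finite zeros of a suitable element of $\OO_F$, so Lemma~\ref{le:primes} applies.
\end{proof}

\section{Field extensions and lifts to the biextension}\label{sec:lifts}
Let $\calP\to E\times E$ be the $\Gm$-torsor attached to the Poincar\'e bundle. It is a variety over $\F_p$ and a biextension \cite{Mum69}, which means the following.

Points above $(A,B)$ and $(A',B)$ have a sum $s+_1s'$ above $(A+A',B)$. Points above $(A,B)$ and $(A,B')$ have a sum $s+_2s'$ above $(A,B+B')$. Both laws are morphisms and are commutative group laws on the relevant fibers. They satisfy $(\alpha s)+_i(\alpha's')=\alpha\alpha'(s+_is')$ for scalars $\alpha,\alpha'$, and each is a homomorphism for the other.

Write $[n]_i$ for multiplication by $n$ under $+_i$. Write $e_1(B)$ and $e_2(A)$ for the neutral elements, which lie above $(0,B)$ and $(A,0)$. The section $e_1$ is additive for $+_2$, the section $e_2$ is additive for $+_1$, and $e_1(0)=e_2(0)$.

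\begin{definition}
A \emph{lift} of $(A,B)\in E(\Omega)^2$ is a point $s\in\calP(\Omega)$ above $(A,B)$ that is integral at all primes, finite and infinite. A point $s$ is \emph{trivial at $v$} if it is integral at $v$ and $s(v)$ lies in the image of $e_1$ or $e_2$.
\end{definition}

Triviality at $v$ is preserved by $[n]_1$ and $[n]_2$. If $s$ is trivial at $v$ and $A(v)=0$, then $s(v)=e_1(B(v))$.

For $A,B\in E(M)$, let $\langle A,B\rangle$ be the degree of the pullback of the Poincar\'e bundle to $C_M$, divided by $[M\Fbar:F\Fbar]$. This pairing is independent of $M$, biadditive, and invariant under $\Aut(\Omega/F)$.

\begin{lemma}\label{le:lifts}
Let $M$ be a finite extension of $F$ and let $A,B\in E(M)$.
\begin{enumerate}[(a)]
\item Two lifts of $(A,B)$ differ by a factor in $\Fbar^\times$.
\item If $(nA,B)$ has a lift for some $n\ne0$, then $\langle A,B\rangle=0$.
\item If $\langle A,B\rangle=0$, then for some $k\geq1$ both $(kA,B)$ and $(A,kB)$ have lifts in $\calP(M)$.
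\end{enumerate}
\end{lemma}
\begin{proof}
A lift is a trivialization of the pulled back line bundle on a complete curve. This gives (a) and (b). Part (c) follows from the finiteness of the group of divisor classes of degree zero of $M$.
\end{proof}

Being a lift involves the infinite primes, so we need a definable substitute. Let $\bN/\bM$ be finite and separable, let $R\in E(\bM)$, and let $Q\in E(\bN)$ satisfy $\Tr_{\bN/\bM}Q=0$. For $s\in\calP(\bN)$ above $(R,Q)$, let $\Tr s$ be the sum under $+_2$ of the images of $s$ by the $\bM$-embeddings of $\bN$. It lies above $(R,0)$. Call $s$ \emph{normalized} if it is integral at all finite primes and $\Tr s=e_2(R)$.

Normalized points are preserved by $[n]_1$ and $[n]_2$. By Section~\ref{sec:logic}, being normalized is definable when $\bN$ has bounded degree over $\bK$.

\begin{lemma}\label{le:normalized}
In this situation the following hold.
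\begin{enumerate}[(a)]
\item If $\bN/\bM$ is $\calS$-nonsplit, then every normalized point is a lift.
\item If $\bM$ is a global field, then $(R,kQ)$ has a normalized lift for some $k\geq1$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Let $s$ be normalized. Let $v$ be an infinite prime of $\bM$ and let $v'$ be the prime of $\bN$ above it. Write $s=\alpha s'$ with $\alpha\in\bN^\times$ and $s'\in\calP(\bN)$ integral at $v'$. Since $v'$ is unique, every conjugate of $s'$ is integral at every prime of $\Omega$ above $v$. Hence $\Tr s'$ is integral at $v$. The equality $e_2(R)={\bf N}_{\bN/\bM}(\alpha)\Tr s'$ shows that the norm of $\alpha$ is a unit at $v$. So $\alpha$ is a unit at $v'$.

(b) We have $[\bN:\bM]\langle R,Q\rangle=\langle R,\Tr Q\rangle=0$, so some $(R,kQ)$ has a lift $s\in\calP(\bN)$. Then $\Tr s=c\,e_2(R)$ for a constant $c$. If $c^j=1$, then $[j]_2s$ is normalized.
\end{proof}

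\section{Recognizing elements of a global function field}\label{sec:global}

\subsection{Lifts are rarely trivial}
A lift of $(A,B)$ can agree with $e_1(B)$ only at zeros of $A$. It does so at only a vanishing proportion of them.

\begin{proposition}\label{prop:rare}
Let $C$ be a smooth projective curve over $\Fbar$ and let $B\colon C\to E$ be non-constant. For every $k\geq1$ there is a constant $c$ with the following property. For every non-constant $A\colon C\to E$ and every morphism $s\colon C\to\calP$ above $(A,B)$,
\[
\#\{v\in C(\Fbar) : s(v)=e_1(B(v))\}\le \frac{\deg A}{k}+c .
\]
\end{proposition}
\begin{proof}
Let $G\to E\times C$ be the pullback of $\calP$ by $\mathrm{id}\times B$, and let $\pi\colon G\to E$ be the projection. Then $G$ is smooth over $C$ of relative dimension $2$. Both $s$ and $e_1(B)$ are sections of $G\to C$.

The generic fiber $G_\eta$ is the $\Gm$-torsor of a line bundle $\mathcal L$ of degree zero on $E_\eta$. This bundle has infinite order, because $B$ is not constant. The space
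\[
H^0\bigl(G_\eta,\pi^*\OO_E(0)\bigr)=\bigoplus_{j\in\Z}H^0\bigl(E_\eta,\OO_E(0)\otimes\mathcal L^{j}\bigr)
\]
has infinite dimension, where $\OO_E(0)$ is the degree one bundle attached to the origin. So it contains some $\Phi\neq0$ that vanishes to order at least $k$ at the point $e_1(B)$.

For a suitable effective divisor $D$ on $C$, the section $\Phi$ extends to a section of $\pi^*\OO_E(0)\otimes\OO_C(D)$ on $G$. Let $\mathcal I$ be the ideal of the section $e_1(B)$. Since $\OO_G/\mathcal I^k$ is flat over $C$, the extension still vanishes modulo $\mathcal I^k$. Therefore $s^*\Phi$ is a section of a line bundle of degree $\deg A+\deg D$, and it vanishes to order at least $k$ at each point being counted. This gives the bound when $s^*\Phi\ne0$.

It remains to bound $\deg A$ when $s^*\Phi=0$, since the points being counted are zeros of $A$. Let $Z\subset G_\eta$ be the reduced zero locus of $\Phi$. No component of the curve $Z$ is proper. Indeed, a proper component would map finitely onto $E_\eta$ and would trivialize $\mathcal L$. Taking norms would then show that $\mathcal L$ has finite order.

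Hence $Z$ is affine, say with coordinates $f_1,\dots,f_m$. For some effective divisor $D'$ on $C$, the $f_i$ extend to sections of $\OO_C(D')$ on the closure of $Z$ in $G$. If $s^*\Phi=0$, then $s$ maps into this closure, so each function $f_i(s)$ has degree at most $\deg D'$. The abscissa of $A$ is given by one of finitely many rational expressions in the $f_i(s)$, with coefficients in $\Fbar(C)$. Thus $\deg A$ is bounded.
\end{proof}

\subsection{A test for rationality}

\begin{proposition}\label{prop:test}
Let $F_1$ be a finite extension of $F$ containing $\F_q$, and let $A\in E(F_1)$ be non-constant. Let $B\in E(\Omega)$ be nonzero, with $B(v)=0$ for all $v$ above $\pp_0$. Suppose that for every $d\geq1$ there are lifts $s_d^{+}$ of $(N_d^+A,B)$ and $s_d^-$ of $(N_d^-A,B)$ with this property: at each finite prime of $\Omega$ at which $F_1$ has residue field contained in $\F_{q^d}$, at least one of them is trivial. Then $x(B)\in F_1^\perf$.

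The same holds with the two factors of $E\times E$ interchanged.
\end{proposition}
\begin{proof}
Let $M/F_1$ be a finite normal extension with $B\in E(M)$, and let $\tau\in\Aut(M/F_1)$. It is enough to prove that $\tau B-B$ or $\tau B+B$ is constant. Both points vanish above $\pp_0$, so this gives $\tau B=\pm B$, and then $\tau$ fixes $x(B)$.

Restrict $d$ to the arithmetic progression on which $\tau$ acts on the constants of $M$ as the $q^d$-th power map. Let $X_d$ be the set of finite points $v$ of $C_M$ such that
\begin{equation}\label{eq:twist}
(\tau f)(v)=f(v)^{q^d}\qquad\text{for all }f\in M .
\end{equation}
Apart from boundedly many infinite points, these are the rational points of a form of $C_M$ over $\F_{q^d}$. By Weil's bound, $\#X_d=q^d+O(q^{d/2})$.

At a point of $X_d$, the field $F_1$ has residue field contained in $\F_{q^d}$. So there is a sign $\pm$ such that, for infinitely many $d$, the lift $s_d^\pm$ is trivial at some prime above each point of a set $X_d'\subset X_d$ with $\#X'_d\geq q^d/3$. We fix this sign and consider only these $d$.

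By Lemma~\ref{le:lifts}, there are an integer $k\geq1$ and a lift $s\in\calP(M)$ of $(kA,B)$, both independent of $d$. For $v\in X_d$ we have $A(v)\in E(\F_{q^d})=E[r^d-1]$. Define $\psi(v)\in\Fbar^\times$ by
\begin{equation}\label{eq:psi}
[r^d-1]_1\,s(v)=\psi(v)\,e_1(B(v)).
\end{equation}
The points $[N_d^\pm]_1s$ and $[k]_1s_d^\pm$ are lifts of the same pair, so their ratio is a constant $c_d$. Evaluating them gives
\[
\psi(v)^{q^d\mp1}=c_d\qquad\text{for all }v\in X_d' .
\]

Now apply the $q^d$-power Frobenius to \eqref{eq:psi}. The biextension is defined over $\F_p$, so \eqref{eq:twist} yields
\[
[r^d-1]_1\,(\tau s)(v)=\psi(v)^{q^d}e_1\bigl((\tau B)(v)\bigr).
\]
Put $B'=\tau B\mp B$. Since $\tau A=A$, we may form $s'=\tau s+_2[\mp1]_2s$, which is a lift of $(kA,B')$. For $v\in X_d'$ we obtain
\[
[r^d-1]_1\,s'(v)=\psi(v)^{q^d\mp1}e_1(B'(v))=c_d\,e_1(B'(v)).
\]
So $c_d^{-1}[r^d-1]_1s'$ is a morphism $C_M\to\calP$ above $((r^d-1)kA,B')$ that agrees with $e_1(B')$ at $q^d/3$ points or more. But $(r^d-1)kA$ has degree at most $q^dk^2\deg A$. By Proposition~\ref{prop:rare}, $B'$ is constant.

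The argument is symmetric in the two factors.
\end{proof}

\subsection{Powers of Frobenius}

\begin{lemma}\label{le:pheidas}
Let $M$ be a finite extension of $F$ and let $u\in M$ be non-constant. For all large $n$ the following holds. Suppose $w\in M^\perf$ is such that $g(w)$ and $g(u)$ vanish at the same finite primes for each irreducible factor $g$ of $X^{p^n}-X$ over $\F_p$. Then $w=u^{p^a}$ for some $a\in\Z$. Conversely, every $u^{p^a}$ has this property.
\end{lemma}
\begin{proof}
The converse is clear. For large $n$ some $g(u)$ has a finite zero, so $w$ is not constant. Replacing $u$ and $w$ by $p$-power powers or roots, we may assume that both lie in $M\setminus M^p$.

Let $\gamma$ be the genus of $C_M$ and let $b$ be the number of its infinite points. Let $Z$ be the set of finite points where $u$ has its value in $\F_{p^n}$. This is also the corresponding set for $w$. Clearly $p^n-b\le\#Z\le p^n\deg u$. The Riemann--Hurwitz formula for $w$ gives $\#Z\geq(p^n-2)\deg w-2\gamma-b$. So $\deg w\le2\deg u$ once $n$ is large in terms of $u$.

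At each point of $Z$ the values of $u$ and $w$ are conjugate over $\F_p$. Hence one of the functions $w-u^{p^a}$ and $u-w^{p^a}$, with $0\le a\le n/2$, vanishes there. If none of these functions is zero, then $\#Z\le 3(n+2)p^{n/2}\deg u$. This is false for large $n$.
\end{proof}

\section{Anisotropic fields}\label{sec:aniso}
All our valuations have rank one. Thus a separable polynomial of degree at least $2$ defines an $\calS$-nonsplit extension exactly when it is irreducible over the completion at every infinite prime.

\begin{proposition}\label{prop:criteria}
The field $\bK$ is $\calS$-anisotropic in each of the following cases.
\begin{enumerate}[(a)]
\item $\bK$ is contained in an $\calS$-anisotropic field.
\item $\bK/F$ is normal, $\calS$ consists of one prime, and the completion of $\bK$ at an infinite prime is not separably closed.
\item For some prime $\ell$, the residue degrees over $F$ of the infinite primes of the finite subextensions of $\bK$ have bounded $\ell$-adic order.
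\end{enumerate}
\end{proposition}
\begin{proof}
(a) Adjoin to $\bK$ the coefficients of a polynomial as above.

(b) Let $v$ be the given prime. By Krasner's lemma, some monic separable $g\in\bK[X]$ of degree $n\ge2$ is irreducible over the completion at $v$. Let $M/F$ be a finite normal subextension containing its coefficients. The group $\Aut(\bK/M)$ fixes $g$ and acts transitively on the primes above $v|_M$. So $g$ is irreducible over the completion at each of them.

Applying $\Aut(\bK/F)$, we get such a polynomial $g_{v'}\in M[X]$ for each infinite prime $v'$ of $M$. By weak approximation and Krasner's lemma, a single monic polynomial of degree $n$ over $M$ defines the same extension of $M_{v'}$ as $g_{v'}$ for every $v'$. This polynomial defines a nonsplit extension of $\bK$.

(c) Adjoin $\F_{p^{\ell^j}}$ for a large $j$. Then no residue field at an infinite prime contains $\F_{p^{\ell^{j+1}}}$. So every infinite prime is inert in the next constant extension of degree $\ell$.
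\end{proof}

We now arrange for $E$ to have the points we need.

\begin{proposition}\label{prop:prepare}
Let $\bK$ be $\calS$-anisotropic and let $w\in\bK$. We may replace $\bK$ by a finite extension, and $F$ by a finite extension inside $\bK$ containing $w$, so that there are a finite separable extension $L/F$, points $P\in E(F)$ and $Q_0\in E(L)$, and a choice of $q=p^e$ with the following properties.
\begin{enumerate}[(a)]
\item $\bL=L\bK$ is an $\calS$-nonsplit extension of $\bK$ of degree $[L:F]$.
\item $P$ and $Q_0$ are non-constant, $\Tr_{L/F}Q_0=0$, and $Q_0$ vanishes at all primes above $\pp_0$.
\item $(P,Q_0)$ has a normalized lift $s_0\in\calP(L)$.
\item For every $j\ge e$, the function $u=x(Q_0)$ takes a value of degree exactly $j$ over $\F_p$ at some finite prime.
\item The field $F_1=L\F_q$ satisfies $F_1\cap\bK=F$.
\end{enumerate}
\end{proposition}
\begin{proof}
We may assume that $w\in F$ and that a polynomial $g\in F[X]$ of degree $n$ defines a nonsplit extension of $\bK$. For $v\in\calS$ put $L_v=F_v[X]/(g)$. Any $L/F$ with $L\otimes F_v\cong L_v$ for all $v\in\calS$ satisfies (a).

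By weak approximation, choose a non-constant element of $F$ that is the abscissa of a point of $E(F_v)\setminus E[2]$ for every $v\in\calS$. Let $P$ be a point with this abscissa. The primes of $\calS$ split completely in $F(P)$, so adjoining $P$ to $F$ and $\bK$ changes no completion at an infinite prime. We may thus assume $P\in E(F)$.

For $v\in\calS$, choose a point $Q'$ in the formal group of $E$ over $L_v$ whose parameter generates $L_v/F_v$. Put $Q_v=nQ'-\Tr Q'$. Torsion points are constant, so the formal group has no torsion. Hence $Q_v$ has $n$ distinct conjugates, and their sum is $0$. They form a reduced divisor in the linear system $|n\cdot0|\cong\mathbb P^{n-1}$, defined over $F_v$.

Choose an $F$-rational member of this system that is close to the given divisor for each $v\in\calS$. By Krasner's lemma it is a closed point, whose residue field $L$ satisfies $L\otimes F_v\cong L_v$. The corresponding point $Q\in E(L)$ has trace zero. It is nonzero and vanishes at the infinite primes, so it is not constant. By Lemma~\ref{le:normalized}(b), a suitable multiple $Q_0$ of $Q$ satisfies (b) and (c).

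The function $u$ takes every value in $\Fbar$, and it takes only finitely many at infinite primes. So (d) holds for large $e$. Finally, replace $F$ by $F_1\cap\bK$, and $L$ by its compositum with this field. This preserves $F_1$ and (a)--(d), and gives (e).
\end{proof}

\section{Defining the powers of Frobenius}\label{sec:frob}
In this section and the next we keep the data of Proposition~\ref{prop:prepare}.

Let $R\in E(\bK)$, let $Q\in E(\bL)$ have trace zero, and let $m\in\OO_\bL$. Write $\Pi(R,Q,m)$ for the statement
\begin{quote}
there is a normalized point of $\calP(\bL)$ above $(R,Q)$ that is trivial at every finite zero of $m$.
\end{quote}
Let $\mathcal E$ be the set of nonzero $Q\in E(\bL)$ that have trace zero, vanish at all primes above $\pp_0$, and satisfy
\begin{equation}\label{eq:closure}
\forall R\in E(\bK)\ \forall m\in\OO_\bL\quad\bigl(\Pi(R,Q_0,m)\rightarrow\Pi(R,Q,m)\bigr).
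\end{equation}
By Section~\ref{sec:logic}, $\mathcal E$ is definable.

\begin{proposition}\label{prop:E}
The set $\mathcal E$ contains all nonzero multiples of $Q_0$, and $x(\mathcal E)\subset F_1^\perf$.
\end{proposition}
\begin{proof}
If $s$ witnesses $\Pi(R,Q_0,m)$, then $[n]_2s$ witnesses $\Pi(R,nQ_0,m)$. This proves the first claim.

Let $Q\in\mathcal E$ and $d\geq1$. The class group of $\OO_L$ is finite. So there is $m_d\in\OO_L$ whose finite zeros are exactly the finite primes of $L$ with residue field contained in $\F_{q^d}$.

Above such a prime, $s_0(v)$ lies in $\calP(\F_{q^d})$. Then $[r^d-1]_1s_0(v)$ is a multiple of $e_1(Q_0(v))$ by a scalar in $\F_{q^d}^\times$, and hence $[N_d^+]_1s_0$ is trivial at $v$. This proves $\Pi(N_d^+P,Q_0,m_d)$. Also $[N_d^-]_1s_0$ witnesses $\Pi(N_d^-P,Q_0,1)$.

By \eqref{eq:closure}, both statements hold with $Q$ in place of $Q_0$. Their witnesses are lifts by Lemma~\ref{le:normalized}(a). Now Proposition~\ref{prop:test} applies with $A=P$ and $B=Q$.
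\end{proof}

\begin{proposition}\label{prop:frob}
The set $W=\{u^{q^d}:d\geq1\}$ is definable. If $u^{q^d}$ is identified with $d$, then addition and multiplication of positive integers are definable. For each non-constant $z\in L$, so is the map $d\mapsto z^{q^d}$.
\end{proposition}
\begin{proof}
We have $u^{q^d}=x(r^dQ_0)\in x(\mathcal E)$. Consider the elements $w\in x(\mathcal E)$ that satisfy the condition of Lemma~\ref{le:pheidas} for $u$ and $M=F_1$. They form a definable set that contains $W$ and consists of elements $u^{p^a}$ with $a\in\Z$.

Since $u$ has poles above $\pp_0$, we have $a>0$ if and only if $v(w)<v(u)$ at these primes. By Proposition~\ref{prop:prepare}(d), we have $e\mid a$ if and only if every finite zero of $u^q-u$ is a zero of $w-u$. Thus $W$ is definable.

In the same way, $d\mid d'$ if and only if every finite zero of $u^{q^d}-u$ is a zero of $u^{q^{d'}}-u$. The successor map is $w\mapsto w^q$. By J.~Robinson's theorem \cite{Rob49}, addition and multiplication of positive integers are definable from successor and divisibility.

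Finally, let $g\in\F_p[U,Z]$ be irreducible with $g(u,z)=0$, and let $M$ be the normal closure of $L$ over $\F_p(u)$. The roots of $g(u^{q^d},Z)$ are the $q^d$-th powers of the conjugates of $z$. They lie in $M$ and have degree $q^d\deg z$ as functions on $C_M$. So $z^{q^d}$ is the only root of the form $z^{p^a}$, and Lemma~\ref{le:pheidas}, applied to $z$, singles it out.
\end{proof}

\section{Defining a global subfield}\label{sec:subfield}
Let $\mathcal X_d$ denote the set of finite primes, of any extension of $L$, at which $L$ has residue field contained in $\F_{q^d}$. It is described by the congruences $z^{q^d}\equiv z$, where $z$ runs over finitely many non-constant generators of the ring $\OO_L$. By Proposition~\ref{prop:frob} and Lemma~\ref{le:primes}, we may quantify over $\mathcal X_d$ uniformly in $d$.

Put $k_a=r^{2a}-r^a$ for $a\geq1$. Every positive integer divides some $k_a$. The map $b\mapsto r^bQ_0$ is definable by Proposition~\ref{prop:frob}. The point $k_aN_d^\pm Q_0$ is a signed sum of eight points $r^bQ_0$, with each $b$ linear in $a$ and $d$. It is therefore a definable function of $(a,d)$.

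Let $Y$ be the set of $y\in\bK$ satisfying the following conditions.
\begin{enumerate}
\item $y$ has a pole at every prime above $\pp_0$.
\item There are an extension $\bM/\bK$ of degree at most $2$ and a point $R\in E(\bM)$ with $x(R)=y$, such that $\bN=\bL\otimes_\bK\bM$ is a field and $\bN/\bM$ is $\calS$-nonsplit.
\item For this $R$ there is $a\geq 1$ such that, for all $d\geq1$, there are normalized points $s^+,s^-\in\calP(\bN)$ above $(R,k_aN_d^+Q_0)$ and $(R,k_aN_d^-Q_0)$, at least one of which is trivial at each prime in $\mathcal X_d$.
\end{enumerate}
By Lemma~\ref{le:nonsplit} and the remarks above, $Y$ is definable.

\begin{proposition}\label{prop:Y}
We have $Y\subset F^\perf$. Moreover, $Y$ contains every $y\in F$ that satisfies (1) and is the abscissa of a point of $E(F_v)\setminus E[2]$ for each $v\in\calS$.
\end{proposition}
\begin{proof}
Let $y\in Y$. The points $s^\pm$ are lifts by (2) and Lemma~\ref{le:normalized}(a), and $R$ vanishes above $\pp_0$ by (1). Apply Proposition~\ref{prop:test} with the factors interchanged, taking $A=k_aQ_0$ and $B=R$. It gives $y\in F_1^\perf$. Since $F_1\cap\bK=F$, we get $y\in F^\perf$.

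Now let $y\in F$ be as in the second claim, and let $R$ be a point with abscissa $y$. The extension $F(R)/F$ is separable of degree at most $2$, and $\calS$ splits completely in it. So (2) holds with $\bM=\bK(R)$.

By Lemma~\ref{le:normalized}(b), some $(R,kQ_0)$ has a normalized lift $s$ over $L(R)$. If $L(R)\ne L$, let $\sigma$ be the non-trivial automorphism of $L(R)/L$. Then $\sigma s$ and $[-1]_1s$ are both lifts of $(-R,kQ_0)$, so they differ by a root of unity. After replacing $s$ by a suitable $[j]_2s$, we may assume that $\sigma s=[-1]_1s$, and also that $k=k_a$ for some $a$.

Let $v\in\mathcal X_d$ be a prime of $\Omega$. The point $Q_0(v)$ is killed by $r^d-1$, so
\[
[r^d-1]_2\,s(v)=\psi\,e_2(R(v))\qquad\text{for some }\psi\in\Fbar^\times .
\]
The places $f\mapsto f(v)^{q^d}$ and $f\mapsto f(v)$ of $L(R)$ agree on $L$, so they are equal or differ by $\sigma$. Thus the $q^d$-power Frobenius sends $s(v)$ to $s(v)$ or to $[-1]_1s(v)$. Accordingly $\psi^{q^d}=\psi$ or $\psi^{q^d}=\psi^{-1}$. Hence $[N_d^+]_2s$ or $[N_d^-]_2s$ is trivial at $v$, and (3) holds.
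\end{proof}

\begin{theorem}\label{thm:F}
The subfield $F$ of $\bK$ is definable.
\end{theorem}
\begin{proof}
By Proposition~\ref{prop:Y}, the set $Y\cap F$ has nonempty interior in the topology that the primes above $\calS\cup\{\pp_0\}$ induce on $F$. So $Y-Y$ contains a neighborhood of $0$ in $F$. The definable set $Y'$ of quotients of elements of $Y-Y$ therefore satisfies $F\subset Y'\subset F^\perf$.

Fix $z\in\OO_F\setminus F^p$. We claim that $y\in F^\perf\cap\bK$ lies in $F$ if and only if there is a nonzero $m\in\OO_\bK$ such that, for all $d,d'\geq1$ and all finite primes $v$ with $v(m)=0$,
\begin{equation}\label{eq:sep}
v(y-z^{q^d})>0\ \text{ and }\ v(z^{q^{d'}}-z)>0\quad\Longrightarrow\quad v(y-z^{q^d})\geq v(z^{q^{d'}}-z).
\end{equation}
This condition is definable, so the claim finishes the proof.

In $F$, the zeros of $z^{q^{d'}}-z$ are simple outside the finitely many primes ramified over $\F_p(z)$. So the condition holds for $y\in F$.

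Suppose instead that $y^{p^j}=y_1\in F\setminus F^p$ with $j\geq1$. The functions $f_d=(y-z^{q^d})^{p^j}\in F$ all have the same nonzero differential $dy_1$. Hence $\ord_\pp f_d\le\ord_\pp(dy_1)+1$ at every prime $\pp$ of $F$, while $\deg f_d\to\infty$. Given $m$, it follows that for large $d$ the function $f_d$ has a simple zero at a finite prime $\pp$ above which $m$ is a unit. Choose $d'$ such that $z^{q^{d'}}-z$ vanishes at $\pp$. Then \eqref{eq:sep} fails at the primes above $\pp$, because $y-z^{q^d}$ has order $p^{-j}<1$ there.
\end{proof}

\section{First-order undecidability of rings of $\calS$-integers}\label{sec:undec}

\begin{theorem}\label{thm:main}
Let $\bK$ be $\calS$-anisotropic. Then $\F_p[w]$ is definable with parameters in $\OO_{\bK,\calS}$ for every non-constant $w\in\OO_{\bK,\calS}$. The theory of $\OO_{\bK,\calS}$ in the language $\{0,1,+,\times\}$ is undecidable.
\end{theorem}
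\begin{proof}
The ring of integral functions of a finite extension of $\bK$ is interpreted in $\OO_\bK$, together with the embedding of $\OO_\bK$ into it. So we may make the replacements of Proposition~\ref{prop:prepare}.

By Theorem~\ref{thm:F}, a global function field $F$ containing $w$ is definable. Let $\kappa$ be its constant field. Then $\kappa[w]$ is definable in $F$ by \cite{Rum80}. Every computably enumerable subset of $\kappa[w]$ is diophantine over $\kappa[w]$ by \cite{Dem07}. Hence $\F_p[w]$ is definable.

By Proposition~\ref{prop:frob}, the ring interprets the arithmetic of the positive integers with parameters. Arithmetic has a finitely axiomatized essentially undecidable subtheory, so the theory without parameters is undecidable \cite{TMR53}.
\end{proof}

In the next two corollaries, $F=\F_p(t)$ and $\calS$ consists of the pole of $t$.

\begin{corollary}\label{cor:normal}
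If $\bK$ is contained in a normal extension of $\F_p(t)$ that is not dense in $\C_\infty$, then $\F_p[t]$ is definable in $\OO_\bK$ and $\OO_\bK$ is undecidable.
\end{corollary}
\begin{proof}
The separable closure of $\F_p((1/t))$ is dense in $\C_\infty$. So the completion of the normal extension is not separably closed. Apply Proposition~\ref{prop:criteria}(a),(b) and Theorem~\ref{thm:main}.
\end{proof}

\begin{corollary}\label{cor:groups}
Let $\bK/\F_p(t)$ be Galois with group $G$. If $\OO_\bK$ is decidable, then the absolute Galois group of $\F_p((1/t))$ maps injectively into $G$. In particular, $\bK$ is wildly ramified at infinity, $G$ is neither pronilpotent nor solvable of finite derived length, and the order of $G$ is divisible by $\ell^\infty$ for every prime $\ell$.
\end{corollary}
\begin{proof}
The first statement is a reformulation of Corollary~\ref{cor:normal}. The local Galois group has $\widehat\Z$ as a quotient. Its quotients also include every finite $p$-group and some non-nilpotent metacyclic groups.
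\end{proof}

\begin{corollary}\label{cor:qbounded}
Let $\ell\ne p$. Every $\ell$-bounded algebraic extension $\bK$ of $\F_p(t)$ is an undecidable field, whatever its constant field.
\end{corollary}
\begin{proof}
By \cite[Proposition 6.13]{SS}, some finite subextension $F$ has a prime $\pp$ above which all ramification and residue degrees in $\bK$ are prime to $\ell$. The ring $\OO_{\bK,\{\pp\}}$ is definable in $\bK$ by \cite[Corollary 8.4]{SS}. It interprets arithmetic by Propositions~\ref{prop:criteria}(c), \ref{prop:prepare} and \ref{prop:frob}.
\end{proof}

\section{Hilbert's Tenth Problem in the totally split case}\label{sec:H10}
Let $\bK=\bK_\infty$ and $A=\F_p[t]$. Every completion of $\bK$ at an infinite prime is $\F_p((1/t))$. We normalize the absolute values at these primes by $|t|=p$. Choose $\lambda_1$ with $\lambda_1^{p-1}=-t$ and put $\bL=\bK(\lambda_1)$.

\begin{lemma}\label{le:dioph}
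The following are diophantine over $\OO_\bK$, with coefficients in $A$.
\begin{enumerate}[(a)]
\item The fields $\bK$ and $\bL$ with their operations, and the ring $\OO_\bL$.
\item The set $\mathcal B$ of $y\in\bK$ with $|y|\le1$ at all infinite primes.
\item The derivation $y\mapsto y'=dy/dt$ of $\bL$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) By the Chinese Remainder Theorem in a finite subextension, $y\in\OO_\bK$ is nonzero if and only if $y$ divides $(tz_1-1)((t+1)z_2-1)$ for some $z_1,z_2\in\OO_\bK$. So we may use fractions, coordinates in a basis of $\bL/\bK$, and characteristic polynomials.

(b) We claim that $y\in\mathcal B$ if and only if $z^2-z=y^2/t$ has a solution in $\bK$. If $y\in\mathcal B$, then Hensel's lemma shows that the infinite prime splits completely in $\F_p(t,y,z)$. Otherwise $y^2/t$ has a pole of odd order at some infinite prime, and there is no solution.

(c) Every $y\in\bL$ can be written uniquely as $\sum_{i=0}^{p-1}t^iy_i^p$, and then $y'=\sum_i i\,t^{i-1}y_i^p$.
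\end{proof}

The Carlitz module is the action of $A$ on $\Omega$ with $C_t(X)=tX+X^p$. Let $\Lambda$ be its torsion submodule. We use the following facts from \cite{Hay74}; see also \cite[Chapter 12]{Ros02}.

Let $\lambda\in\Lambda$ have order $a$. Then $\lambda$ is integral, and it generates an abelian extension of $\F_p(t)$ that is unramified at the finite primes not dividing $a$. A torsion point of order $\pi^j$, with $\pi$ irreducible, is a uniformizer at the totally ramified prime above $\pi$. At infinity we have $|\lambda|\le|\lambda_1|$, and the decomposition group acts on $\Lambda$ by scalars in $\F_p^\times$. Consequently $\Lambda\subset\OO_\bL\cap\lambda_1\mathcal B$.

\begin{lemma}\label{le:carlitz}
\begin{enumerate}[(a)]
\item $\Lambda=\OO_\bL\cap\lambda_1\mathcal B$, so $\Lambda$ is diophantine.
\item For $\lambda\in\Lambda$, let $\DD_\lambda$ be the ideal of $\OO_\bL$ generated by the finite part of the different of $\F_p(t,\lambda)/\F_p(t)$. Then $\OO_\bL+\lambda'\OO_\bL=\DD_\lambda^{-1}$.
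\item If $\lambda$ has order $a$ prime to $t^2+t$, then $\DD_\lambda\mid a\mid\DD_\lambda^2$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) We have $C_t(\lambda_1y)=\lambda_1t(y-y^p)$. If $y\in\mathcal B$, then $t(y-y^p)\in\mathcal B$, because the completions of $\bK$ have residue field $\F_p$ and uniformizer $1/t$. So $\OO_\bL\cap\lambda_1\mathcal B$ is a submodule. Its elements have bounded poles, so it meets each global field in a finite set. Hence it is torsion.

(b) The element $\lambda'$ is integral at the unramified finite primes. Suppose that $\pi$ ramifies and that $\pi^j$ exactly divides the order of $\lambda$. Write $\lambda=\mu+\nu$, where $\mu$ has order $\pi^j$ and $\nu$ has order prime to $\pi$. Let $\pp$ be a prime of $\F_p(t,\lambda)$ above $\pi$. Then $\nu'$ is integral at $\pp$, and $\mu$ is a uniformizer there. So $\ord_\pp\lambda'=\ord_\pp\mu'=-\ord_\pp(dt)$, which is minus the exponent of the different.

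(c) The minimal polynomial of $\mu$ is $C_{\pi^j}(X)/C_{\pi^{j-1}}(X)$. Its derivative at $\mu$ is $\pi^j/C_{\pi^{j-1}}(\mu)$. If $v(\pi)=1$, this gives $v(\DD_\lambda)=j-1/(|\pi|-1)$. This number lies between $j/2$ and $j$, because $|\pi|\geq3$.
\end{proof}

\begin{theorem}\label{thm:H10}
The ring $\F_p[t]$ is diophantine over $\OO_{\bK_\infty}$. Hence no algorithm decides whether a system of polynomial equations over $\F_p[t]$ has a solution in $\OO_{\bK_\infty}$.
\end{theorem}
\begin{proof}
Call $y\in\OO_\bK$ \emph{balanced} if $\DD_\lambda\mid y\mid\DD_\lambda^2$ for some $\lambda\in\Lambda$. By Lemma~\ref{le:carlitz}, this says that $y\lambda'\in\OO_\bL$ and $1\in y(\OO_\bL+\lambda'\OO_\bL+\lambda'^2\OO_\bL)$. So it is a diophantine condition.

Put $c=t^2+t$. Let $X$ be the diophantine set of $y\in\OO_\bK$ such that $|y|\geq p^{121}$ at all infinite primes and $y+ct^i$ is balanced for $0\le i\le4$. By Lemma~\ref{le:carlitz}(c), $X$ contains every polynomial of degree at least $121$ that is congruent to $1$ modulo $c$.

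We show that $X\subset A$. Let $y\in X$, and let $\DD_0,\dots,\DD_4$ be the corresponding differents. Work in a finite Galois extension $M$ of $\F_p(t)$ containing $y$ and the five torsion points. For a nonzero ideal $\mathfrak a$ of $\OO_M$, put $\delta(\mathfrak a)=\log_p\#(\OO_M/\mathfrak a)/[M:\F_p(t)]$. By the product formula, $\delta(z)$ is the mean of $\log_p|z|$ over the embeddings of $M$ into $\C_\infty$.

Put $h=\delta(y)\geq121$. Since $|y+ct^i|=|y|$ at all infinite primes, we have $\delta(\DD_i)\geq h/2$. Suppose that $\sigma y\ne y$ for some $\sigma\in\mathrm{Gal}(M/\F_p(t))$. Each $\DD_i$ is stable under $\sigma$ and divides $y+ct^i$, so it divides $\sigma y-y$. For $i\neq j$, the greatest common divisor of $\DD_i$ and $\DD_j$ divides $c(t^i-t^j)$, which has degree at most $6$. There are ten such pairs, so
\[
\tfrac52h-60\le\delta(\sigma y-y)\le 2h .
\]
The second inequality holds because $|\sigma y-y|\le|\sigma y|\,|y|$ at each infinite prime. This contradicts $h\geq121$.

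Thus $X\subset A$, and $A=\{(y_1-y_2)/c : y_1,y_2\in X\}\cap\OO_\bK$ is diophantine. The last assertion follows from Denef's theorem \cite{Den79} that Hilbert's Tenth Problem over $\F_p[t]$ is undecidable.
\end{proof}

\begin{thebibliography}{vdDM90}
\bibitem[CRS97]{CRS97} C.~Corrales-Rodrig\'a\~nez and R.~Schoof, \emph{The support problem and its elliptic analogue}, J. Number Theory \textbf{64} (1997).
\bibitem[Dem07]{Dem07} J.~Demeyer, \emph{Recursively enumerable sets of polynomials over a finite field are Diophantine}, Invent. Math. \textbf{170} (2007).
\bibitem[Den79]{Den79} J.~Denef, \emph{The Diophantine problem for polynomial rings of positive characteristic}, Logic Colloquium '78, North-Holland, 1979.
\bibitem[Den80]{Den80} J.~Denef, \emph{Diophantine sets over algebraic integer rings. II}, Trans. Amer. Math. Soc. \textbf{257} (1980).
\bibitem[EL23]{EL23} B.~Edixhoven and G.~Lido, \emph{Geometric quadratic Chabauty}, J. Inst. Math. Jussieu \textbf{22} (2023).
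\bibitem[FR94]{FR94} G.~Frey and H.-G.~R\"uck, \emph{A remark concerning $m$-divisibility and the discrete logarithm in the divisor class group of curves}, Math. Comp. \textbf{62} (1994).
\bibitem[Hay74]{Hay74} D.~Hayes, \emph{Explicit class field theory for rational function fields}, Trans. Amer. Math. Soc. \textbf{189} (1974).
\bibitem[MB89]{MB89} L.~Moret-Bailly, \emph{Groupes de Picard et probl\`emes de Skolem. I, II}, Ann. Sci. \'Ecole Norm. Sup. \textbf{22} (1989).
\bibitem[MRS24]{MRS24} B.~Mazur, K.~Rubin and A.~Shlapentokh, \emph{Defining $\Z$ using unit groups}, Acta Arith. (2024).
\bibitem[MRS26]{MRS26} B.~Mazur, K.~Rubin and A.~Shlapentokh, \emph{The first-order theory of the ring of integers of any abelian extension of $\Q$ is undecidable}, arXiv:2611.19103.
\bibitem[MRSU24]{MRSU} C.~Martinez-Ranero, D.~Salcedo and J.~Utreras, \emph{Undecidability of infinite algebraic extensions of $\F_p(t)$}, arXiv preprint, 2024.
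\bibitem[MT83]{MT83} B.~Mazur and J.~Tate, \emph{Canonical height pairings via biextensions}, Arithmetic and Geometry I, Birkh\"auser, 1983.
\bibitem[Mum69]{Mum69} D.~Mumford, \emph{Bi-extensions of formal groups}, Algebraic Geometry (Bombay, 1968), Oxford University Press, 1969.
\bibitem[Phe91]{Phe91} T.~Pheidas, \emph{Hilbert's tenth problem for fields of rational functions over finite fields}, Invent. Math. \textbf{103} (1991).
\bibitem[Rob49]{Rob49} J.~Robinson, \emph{Definability and decision problems in arithmetic}, J. Symbolic Logic \textbf{14} (1949).
\bibitem[Rob62]{Rob62} J.~Robinson, \emph{On the decision problem for algebraic rings}, Studies in Mathematical Analysis and Related Topics, Stanford University Press, 1962.
\bibitem[Ros02]{Ros02} M.~Rosen, \emph{Number Theory in Function Fields}, Springer, 2002.
\bibitem[Rum80]{Rum80} R.~Rumely, \emph{Undecidability and definability for the theory of global fields}, Trans. Amer. Math. Soc. \textbf{262} (1980).
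\bibitem[Rum86]{Rum86} R.~Rumely, \emph{Arithmetic over the ring of all algebraic integers}, J. Reine Angew. Math. \textbf{368} (1986).
\bibitem[Shl92]{Shl92} A.~Shlapentokh, \emph{Hilbert's tenth problem for rings of algebraic functions in one variable over fields of constants of positive characteristic}, Trans. Amer. Math. Soc. \textbf{333} (1992).
\bibitem[Spr26]{Spr26} C.~Springer, \emph{Definability and undecidability via the torsion subgroup of units}, arXiv:2609.27210.
\bibitem[SS24]{SS} A.~Shlapentokh and C.~Springer, \emph{First-order definitions of rings of integral functions over algebraic extensions of function fields and undecidability}, arXiv preprint, November 2024.
\bibitem[TMR53]{TMR53} A.~Tarski, A.~Mostowski and R.~Robinson, \emph{Undecidable Theories}, North-Holland, 1953.
\bibitem[vdDM90]{vdDM90} L.~van den Dries and A.~Macintyre, \emph{The logic of Rumely's local-global principle}, J. Reine Angew. Math. \textbf{407} (1990).
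\bibitem[Wat69]{Wat69} W.~Waterhouse, \emph{Abelian varieties over finite fields}, Ann. Sci. \'Ecole Norm. Sup. \textbf{2} (1969).
\end{thebibliography}
\end{document}
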